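# A short proof of the embedding theorem in Hurwitz–Brill–Noether theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook-Powell, Jensen, E. Larson, H. Larson and Vogt determined when a general line bundle of given splitting type on a general cover of $\mathbb P^1$ is very ample. We give a short proof, uniform in the splitting type and the characteristic. We construct the line bundle explicitly by gluing points in fibres of a fixed cover, and prove very ampleness by counting parameters. The same proof establishes part of their conjecture on $p$-very ampleness.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$ of any characteristic. Fix $k\ge2$ and integers $\vec e=(e_1\le\dots\le e_k)$. A line bundle $L$ on a degree $k$ cover $f\colon C\to\mathbb P^1$ has *type* $\vec e$ if $f_*L\cong\bigoplus\mathcal O(e_i)$. Put
$$u(\vec e)=\sum_{i<j}\max(0,e_j-e_i-1),\qquad n_c=\#\{i:e_i\ge c\},\qquad r+1=h^0(L)=n_0+n_1+n_2+\cdots .$$
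Let $\mathcal W^{\vec e}$ be the space of pairs $(f,L)$ with $f$ in the Hurwitz space $\mathcal H_{k,g}$ and $L$ of type $\vec e$.

The bundle $L$ is *$p$-very ample* if $H^0(L)\to L|_Z$ is onto for every subscheme $Z$ of length $p+1$. It is *relatively $p$-very ample* if this holds for those $Z$ contained in a fibre of $f$.

### Known results

Eisenbud and Harris [EH] proved that a general $g^r_d$ on a general curve is very ample if $r\ge3$. Farkas [F] proved that it is $p$-very ample if $r\ge2p+1$.

A general cover has a line bundle of type $\vec e$ exactly when $g\ge u(\vec e)$, by H. Larson [L] and Cook-Powell–Jensen [CJ]. In characteristic $0$ or $>k$, the space $\mathcal H_{k,g}$ is irreducible, and a unique component $\mathcal W^{\vec e}_{\rm BN}$ of $\mathcal W^{\vec e}$ then dominates it [LLV].

The **embedding theorem** [CJLLV, Theorem 2] says that the general member of $\mathcal W^{\vec e}_{\rm BN}$ is very ample if $n_0\ge3$ and $r\ge3$. In the other characteristics it asserts this for some component of $\mathcal W^{\vec e}$ dominating some component of $\mathcal H_{k,g}$. I know of no proof other than the original one.

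Conjecture 8.3 of [CJLLV], restated in the survey [V], predicts $p$-very ampleness when $n_0\ge p+2$ and $r\ge2p+1$.

### What is new

**Theorem.** *Let $p\ge0$, $g\ge u(\vec e)$ and $n_0\ge p+2$. Then $\mathcal W^{\vec e}$ has a component, dominating a component of $\mathcal H_{k,g}$, whose general member is*

*(a) relatively $p$-very ample;*

*(b) $p$-very ample, provided that $n_0+n_1\ge 2p+2$.*

When $n_0\ge3$, the conditions $r\ge3$ and $n_0+n_1\ge4$ are equivalent. So **the case $p=1$ of (b) is the full embedding theorem**, in every characteristic. Part (a) is [CJLLV, Theorem 4]. Section 6 deduces their Theorems 1 and 3 and their complete list of very ample cases.

For $p\ge2$, part (b) gives new cases of the conjecture. It proves the conjecture whenever the nonnegative $e_i$ differ by at most one, because then either $n_2=0$ or $n_1=n_0$. By [L, Lemma 2.2], this includes the types of all components of $W^r_d(C)$ for a general cover with $g-d+r>0$. I do not prove the whole conjecture.

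The main contribution is the proof. The original argument uses normal bundles of reducible curves in scrolls and an analysis of branch points. It then divides into cases according to $\vec e$, and the hardest case needs the irreducibility of an incidence variety and a theorem on sectional monodromy. None of this is needed here. No result of Brill–Noether theory is used, except that [LLV] identifies our component with $\mathcal W^{\vec e}_{\rm BN}$.

### The idea

Start with a line bundle of type $(a,\dots,a)$ and raise the entries one unit at a time. Each step glues together some points in the fibre over a new transcendental parameter $t_i$. Once the entries reach $0$, each step also adds one explicit global section $s_i$.

A linear relation among $p+1$ points is described by $2p+1$ numbers. If it holds for one of the first $n_0+n_1$ sections $s_i$, then $t_i$ is algebraic over those numbers. This cannot happen for $2p+2$ independent parameters.

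## 2. Three standard lemmas

A *cover* is a finite, flat, generically étale map $f\colon X\to\mathbb P^1$ of degree $k$ from a connected reduced curve. Genus means arithmetic genus. A cover is *simple* if $X$ is at worst nodal and every fibre has at least $k-1$ points. This is an open condition, and $\mathcal H_{k,g}$ parametrizes the smooth simple covers.

**Lemma 1.** *Every simple cover deforms to a smooth one. Smooth simple covers exist in every genus, and their monodromy group is $S_k$.*

*Proof.* In the sequence $0\to f^*\Omega_{\mathbb P^1}\to\Omega_X\to\Omega_f\to0$, the sheaf $\Omega_f$ has finite length. Obstructions to deforming the cover lie in $\operatorname{Ext}^2(\Omega_f,\mathcal O_X)$, which vanishes because $X$ is a Gorenstein curve. The space $H^0(\mathcal Ext^1(\Omega_f,\mathcal O_X))$ of first-order deformations surjects onto $H^0(\mathcal Ext^1(\Omega_X,\mathcal O_X))$. So all nodes can be smoothed.

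For existence in genus $g$, smooth a connected union of $k$ copies of $\mathbb P^1$ joined at $g+k-1$ nodes in distinct fibres.

An inertia group has as many orbits as its fibre has points, so it is trivial or generated by a transposition. The inertia groups generate the monodromy group, since $\mathbb P^1$ is simply connected. A transitive group generated by transpositions is $S_k$. ∎

Let $L$ be a line bundle on a cover $X$, and put $E=f_*L$. Call $L$ *Petri* if the action of $f_*\mathcal O_X$ on $E$ induces a surjection $H^1(\mathcal O_X)\to H^1(\mathcal End\,E)$. This is the smoothness criterion used in [L]. The strategy of checking such a condition on a singular curve and then smoothing is familiar from Sernesi [S].

Over an unramified point $\tau$ we have $E|_\tau=\bigoplus_{f(x)=\tau}L|_x$, and $f_*\mathcal O_X$ acts as the algebra of diagonal matrices. By Serre duality and the trace pairing, $L$ is therefore Petri if and only if the following holds.

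> **(P)** A map $\varphi\colon E\to E\otimes\omega_{\mathbb P^1}$ with zero diagonal on the general fibre is zero.

**Lemma 2.** *Let $L$ be Petri, and let $\mathcal X\to\mathbb P^1_R$ be a deformation of the cover over a complete Noetherian local algebra $R$. Then $L$ extends to a line bundle $\mathcal L$ with $f_*\mathcal L\cong E\otimes R$. In particular all sections of $L$ extend, and the fibres of $\mathcal L$ are Petri of the same type.*

*Proof.* Consider a small extension of Artinian quotients of $R$, with kernel $I$. The line bundle lifts, since $H^2(\mathcal O_X)=0$. The obstruction to lifting the isomorphism with $E$ lies in $H^1(\mathcal End\,E)\otimes I$. Changing the lift by a class in $H^1(\mathcal O_X)\otimes I$ changes this obstruction by the image of that class, so we can make it zero. Now apply Grothendieck's existence theorem. The Petri condition persists by Nakayama's lemma. ∎

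**Reduction.** *It suffices to find, over some algebraically closed extension of $\Bbbk$, one simple cover of genus $g$ with a Petri line bundle of type $\vec e$ satisfying (a) and (b).*

Indeed, (a) and (b) are open in families of constant type, because $H^0$ commutes with base change and Hilbert schemes are proper. By Lemmas 1 and 2 we may take the cover to be smooth. The good pairs then form a nonempty open subset of $\mathcal W^{\vec e}$, which has a $\Bbbk$-point. Lemma 2, applied to the versal deformation of that cover, shows that this point lies on a component dominating a component of $\mathcal H_{k,g}$.

From now on we work over an algebraically closed field $K$ of infinite transcendence degree over $\Bbbk$. Let $t$ be a coordinate on $\mathbb P^1$ defined over $\Bbbk$. The third lemma is the usual uniform position argument, applied to a fibre.

**Lemma 3.** *Let $f\colon C\to\mathbb P^1$ be a smooth simple cover and $M$ a line bundle, both defined over $\Bbbk$. Let $\Bbbk\subset F\subset K$ with $F$ algebraically closed. Let $V$ be the $K$-span of $n\geq 1$ rational sections of $M$ that are defined over $F$ and linearly independent over $K(t)$. Let $\tau\in K\setminus F$.*

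*(i) Any $n$ points of $f^{-1}(\tau)$ impose independent conditions on $V$. Hence for each set $\Gamma\subset f^{-1}(\tau)$ of $k-n+1$ points there is $\sigma_\Gamma\in V$, unique up to scalar, that is nonzero at every point of $\Gamma$ and zero on the rest of the fibre.*

*(ii) The section $\sigma_\Gamma$ lies in no proper subspace of $V$ defined over $F(\tau)$.*

*(iii) Let $V\to U$ be a surjection defined over $F$. Let $\Gamma_1,\dots,\Gamma_m$ be such sets, lying over points $t_1,\dots,t_m$ that are algebraically independent over $F$. Then the $\sigma_{\Gamma_i}$ span a subspace of $U$ of dimension $\min(m,\dim U)$.*

*Proof.* The fibre over $\tau$ is a geometric generic fibre over $F$. So evaluation on it is defined and injective on $V$, and $\operatorname{Aut}(K/F(\tau))$ permutes it as $S_k$. Some $n$ of its points impose independent conditions, hence any $n$ do. This proves (i).

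A subspace defined over $F(\tau)$ that contains one $\sigma_\Gamma$ contains them all. They span $V$: fixing $n$ points and omitting one at a time gives, up to scalars, the basis dual to those points. This proves (ii).

For (iii), apply (ii) over $\overline{F(t_1,\dots,t_{i-1})}$. Each $\sigma_{\Gamma_i}$ enlarges the span of its predecessors in $U$, unless that span is already $U$. ∎

## 3. The construction

Put $a=\min(e_1,-1)$. Over $\Bbbk$, choose a smooth simple cover $C$ of genus $g-u(\vec e)$ and a line bundle $M$ of type $(a,\dots,a)$. For example, twist a line bundle with $h^0=h^1=0$ by $f^*\mathcal O(a+1)$.

For each $c\ge a$ we construct a cover $X_c$ with normalization $C$ and a line bundle $L_c$ on it, whose local sections are rational sections of $M$. Both will be defined over an algebraically closed field $F_c\subset K$. We start with $(X_a,L_a,F_a)=(C,M,\Bbbk)$, and we maintain the following property.

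**Proposition 4.** *The bundle $L_c$ is Petri of type $\vec e^{\,c}=(\min(e_i,c))_i$, and $X_c$ has genus $g(C)+u(\vec e^{\,c})$.*

This is clear for $c=a$. Assume it for $c$, and put
$$E_c=f_*L_c,\qquad V_c=H^0\big(E_c(-c\cdot\infty)\big).$$
Then $\dim V_c=n_c$, and $V_c\otimes\mathcal O(c\cdot\infty)$ is the sum of the degree $c$ summands of $E_c$.

**The step from $c$ to $c+1$.** Choose $t_1,\dots,t_{n_{c+1}}\in K$ algebraically independent over $F_c$. Call them the *parameters of level $c+1$*, and let $F_{c+1}$ be the algebraic closure of the field they generate over $F_c$. For each $i$, choose a set $\Gamma_i\subset f^{-1}(t_i)$ of $k-n_c+1$ points, and put
$$\sigma_i=\sigma_{\Gamma_i}\in V_c,\qquad s_i=\frac{\sigma_i}{t-t_i}.$$
Near these fibres $X_c=C$, $L_c=M$, and $f$ is étale.

Form $X_{c+1}$ by gluing each $\Gamma_i$ to a single point $o_i$. Its local ring consists of the functions regular along $\Gamma_i$ that take the same value at all its points. Call $o_i$ a *special point of level $c+1$*, even if $\Gamma_i$ is a single point.

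Let $L_{c+1}$ be generated by $s_i$ at $o_i$ and equal to $L_c$ elsewhere. As $\sigma_i$ has no zero on $\Gamma_i$, the stalk at $o_i$ is
$$(L_{c+1})_{o_i}=Ks_i\oplus M_{\Gamma_i},\tag{1}$$
where $M_{\Gamma_i}$ denotes the rational sections of $M$ regular along $\Gamma_i$.

*Proof of Proposition 4 for $c+1$.*

*Type.* Since $\sigma_i$ vanishes on the rest of its fibre, (1) says that $E_{c+1}$ is obtained from $E_c$ by adjoining $s_i$ at $t_i$, for each $i$. By Lemma 3(iii), the $\sigma_i$ are part of a basis of $V_c$. So we have replaced each summand $\sigma_i\,\mathcal O(c\cdot\infty)$ by
$$\sigma_i\,\mathcal O(c\cdot\infty+t_i)=s_i\,\mathcal O((c+1)\cdot\infty).$$
This gives the type. It also shows that
$$V_{c+1}=\langle s_1,\dots,s_{n_{c+1}}\rangle,\qquad H^0(\mathbb A^1,E_{c+1})=H^0(\mathbb A^1,E_c)\oplus V_{c+1}.\tag{2}$$

*Genus.* The genus grows by $n_{c+1}(k-n_c)$. So does $u$: each raised entry gains $1$ against each of the $k-n_c$ entries less than $c$, and no other term changes.

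*The Petri condition.* Let $\varphi\colon E_{c+1}\to E_{c+1}\otimes\omega_{\mathbb P^1}$ have zero diagonal. The summands of the target have degree at most $c-1$, so $\varphi$ kills $V_c$.

View $\varphi$ as a rational map $E_c\to E_c\otimes\omega_{\mathbb P^1}$. Its only possible poles are simple poles at the $t_i$. The residue at $t_i$ has the form $v\mapsto\lambda(v)\,\sigma_i(t_i)$, where $\lambda$ is a linear form on $\bigoplus_{f(x)=t_i}M|_x$ that kills $V_c$.

The diagonal entries $\lambda_x\sigma_i(x)$ of the residue vanish. So $\lambda$ involves only the $n_c-1$ points outside $\Gamma_i$, and Lemma 3(i) gives $\lambda=0$. Thus $\varphi$ has no poles, and $\varphi=0$ by (P) for $L_c$. ∎

For $c\ge e_k$ the step does nothing. Write $(X,L)$ for the final pair. Then $X$ has genus $g$, and $L$ is Petri of type $\vec e$. The special points lie in distinct fibres, and $V_c\subset H^0(L)$ for all $c\ge0$.

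## 4. Deforming to a nodal curve

We pull each special point apart into nodes. Let $o$ be a special point over $\tau$, obtained by gluing $x_0,\dots,x_b\in C$. Over $R=K[[\epsilon]]$, instead glue the sheet through $x_j$ to the sheet through $x_0$ above $t=\tau+\epsilon^j$, for $1\le j\le b$. Do this at every special point, and call the result $\mathcal X$.

Thus $f_*\mathcal O_{\mathcal X}$ is the kernel of the map on $f_*\mathcal O_{C_R}$ that takes the differences of values at the glued pairs. This map is a surjection onto a direct sum of copies of $R$, as one sees modulo $\epsilon$. Hence its kernel is flat over $R$ and commutes with base change. The special fibre of $\mathcal X$ is $X$, and its geometric generic fibre $X_\eta$ is a simple cover.

Extend $L$ by Lemma 2. By the Reduction, it suffices to prove (a) and (b) on $X_\eta$.

Take a subscheme of $X_\eta$ of length $p+1$. After a finite extension $R\subset R'$ of complete discrete valuation rings, it has a flat closure $\mathcal Z$ with special fibre $Z\subset X$. If the subscheme lies in a fibre of $f$, so does $Z$. All sections of $L$ extend, so by Nakayama's lemma **it suffices to show that $H^0(L)\to L|_Z$ is onto.**

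**Lemma 5.** *Suppose that $Z$ has length $\ell\ge1$ at the special point $o$. Then there is an effective divisor*
$$D_o=(\ell-1)x_0+m_1x_1+\dots+m_bx_b,\qquad m_1+\dots+m_b\le\ell,$$
*such that the germs of $M(-D_o)$ in $L_o$ vanish on $Z$.*

*Proof.* Define formal functions on $\mathcal X$ at $o$ as follows.

- For $j\ge1$, let $y_j$ be $t-\tau-\epsilon^j$ on sheet $j$ and $0$ on the other sheets.
- Let $y_0$ be $t-\tau$ on sheet $0$ and the constant $\epsilon^j$ on sheet $j\geq 1$.

They act on $A=\mathcal O_{\mathcal Z,o}$, which is free of rank $\ell$ over $R'$. For $j\ge1$ we have $y_0y_j=\epsilon^jy_j$. So the submodules $y_jA$ lie in distinct eigenspaces of $y_0$, and their ranks $m_j$ sum to at most $\ell$.

On $\mathcal O_{Z,o}$, the operator $y_j$ is nilpotent of rank at most $m_j$, so $y_j^{m_j+1}=0$. Also $y_0^\ell=0$, since the length is $\ell$. In $\widehat{\mathcal O}_{X,o}$ these powers generate the ideal of functions vanishing on $D_o+x_0+\dots+x_b$. The generator of $L_o$ has a simple pole at each $x_j$, so multiplying this ideal by it gives $M(-D_o)$. ∎

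## 5. Proof of the Theorem

The objects $X_c$, $L_c$ and $F_c$ do not depend on the coordinate $t$. Indeed, a change of coordinate over $\Bbbk$ multiplies $V_c$ by an element of $\Bbbk(t)$, and multiplies $s_i$ by a function of $t$ that is a unit at $t_i$. So we may assume that $\infty\notin f(Z)$.

For $w\in Z$, let $\ell=\ell_w$ be the length of $Z$ at $w$. Take $D_w$ from Lemma 5 if $w$ is special, and put $D_w=\ell w$ otherwise. Then $L|_Z$ is a quotient of the $K[t]$-module
$$Q=\bigoplus_{w\in Z}L_w/M(-D_w)_w .$$
Let $Q_c=\bigoplus_w Q_{c,w}$ be the image of $H^0(\mathbb A^1,E_c)$ in $Q$. We use the same letters for sections and their images in $Q$. By (2),
$$Q_{c+1}=Q_c+V_{c+1},\qquad\text{and hence}\qquad Q=Q_{-1}+H^0(L).\tag{3}$$

As a quotient of $H^0(\mathbb A^1,E_c)$, the module $Q_{c,w}$ is defined over $\overline{F_c(f(w))}$, because $D_w$ is. By (1), it has the following form, where $s$ is the generator of $L$ at $w$.

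| point $w$ | $Q_{c,w}$ | dimension | number of generators over $K[t]$ |
|---|---|---|---|
| not special | $M\vert_{D_w}$ | $\ell$ | $\le\ell$ |
| special of level $>c$ | $M\vert_{D_w}$ | $\le2\ell-1$ | $\le\ell+1$ |
| special of level $\le c$ | $Ks\oplus M\vert_{D_w}$ | $\le2\ell$ | $\le\ell+1$ |

In the second row, one generator for each point in the support of $D_w$ suffices, since $f$ is étale there. In the third row, $s$ replaces the generator at $x_0$, since $(t-f(w))s$ generates $M$ at $x_0$. In the third row we also have $f(w)\in F_c$.

Recall that $n_0\ge p+2$.

**Proposition 6.** *For $a\le c\le0$, the space $V_c$ generates $Q_c$ as a $K[t]$-module.*

*Proof.* This is clear for $c=a$. Assume it for some $c<0$. Let $t_i,\sigma_i,s_i$, for $1\le i\le n$, be the data of level $c+1$. Here $n=n_{c+1}\ge p+2$.

We have $\sigma_i=(t-t_i)s_i$, so by (3) it suffices to show that the $\sigma_i$ generate $Q_c$. Equivalently, they must span $U=Q_c/(t-\tau)Q_c$ for each $\tau\in f(Z)$. The map $V_c\to U$ is onto by induction, and it is defined over $F=\overline{F_c(\tau)}$. Lemma 3(iii) now finishes each of the three possible cases.

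- *No special point of $Z$ lies over $\tau$.* Then $\dim U\le p+1$, and some $n-1$ of the $t_i$ are algebraically independent over $F$.
- *A special point of $Z$ of level other than $c+1$ lies over $\tau$.* Then $\dim U\le p+2$, and all $n$ of the $t_i$ are algebraically independent over $F$.
- *A special point of $Z$ of level $c+1$ lies over $\tau$, say $o_1$.* If $D_{o_1}=0$, then $\dim U\le p$. Otherwise $\sigma_1\ne0$ in $U$, because $\sigma_1$ has no zero on $\Gamma_1$. Either way, $U/K\sigma_1$ has dimension at most $p+1$. It is defined over $F$, and $t_2,\dots,t_n$ are algebraically independent over $F$. ∎

**Proof of (a).** By Proposition 6 for $c=0$ and by (3), $H^0(L)$ generates $Q$ over $K[t]$. If $Z$ lies in a fibre, then $t$ acts on $L|_Z$ as a scalar. So $H^0(L)\to L|_Z$ is onto. ∎

**Proof of (b).** We show that $H^0(L)\to Q$ is onto. Suppose that a nonzero linear form $\xi$ on $Q$ kills $H^0(L)$. By (3), $\xi$ is nonzero on $Q_{-1}$.

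For each $w\in Z$, list the values of $\xi$ on a basis of $Q_{-1,w}$ defined over $\overline{F_{-1}(f(w))}$. Also list $f(w)$, unless it lies in $F_{-1}$. By the table, each $w$ contributes at most $2\ell_w$ elements of $K$, so there are at most $2p+2$ in all. Scale $\xi$ so that one of its listed values is $1$. Let $F$ be the algebraic closure of the field that the list generates over $F_{-1}$. Then $f(Z)\subset F$, the form $\xi|_{Q_{-1}}$ is defined over $F$, and
$$\operatorname{trdeg}(F/F_{-1})\le 2p+1.\tag{4}$$

*Claim. Let $c\in\{-1,0\}$. If $F_c\subset F$ and $\xi|_{Q_c}$ is defined over $F$, then the same holds for $c+1$.*

Suppose that a parameter $t_i$ of level $c+1$ is not in $F$. Then $t-t_i$ acts invertibly on $Q$ and on $Q_c$. The linear form
$$v\longmapsto \xi\big((t-t_i)^{-1}v\big)$$
on $V_c$ is defined over $F(t_i)$. It kills $\sigma_i$, because $s_i\in H^0(L)$. By Lemma 3(ii), it is zero.

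Now let $v\in V_c$ be defined over $F$. The rational function $z\mapsto\xi((z-t)^{-1}v)$ has coefficients in $F$ and vanishes at the transcendental element $t_i$, so it is identically zero. Its expansion at infinity is
$$\sum_{m\ge0}\xi(t^mv)\,z^{-m-1}.$$
Hence $\xi$ kills $K[t]V_c$, which equals $Q_c$ by Proposition 6. This is impossible, since $Q_c\supset Q_{-1}$.

Thus $F_{c+1}\subset F$. Since $Q_{c+1}=Q_c+V_{c+1}$ and $\xi$ kills $V_{c+1}$, the form $\xi|_{Q_{c+1}}$ is also defined over $F$. This proves the claim.

Applying the claim twice gives $F_1\subset F$. But $\operatorname{trdeg}(F_1/F_{-1})=n_0+n_1\ge2p+2$, contradicting (4). ∎

This completes the proof of the Theorem, and so of the embedding theorem.

## 6. The boundary cases

For completeness we recover the necessary and sufficient conditions in Theorems 1, 3 and 8.8 of [CJLLV]. Sections 2–4 produce a dominating component for every $\vec e$ with $g\ge u(\vec e)$. Let $(C,L)$ be its general member.

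**Base points.** *$L$ is base point free if and only if $n_0\ge2$ or $L\cong f^*\mathcal O(m)$ with $m\ge0$.*

The case $n_0\ge2$ is the Theorem for $p=0$. If $n_0=0$, there are no sections. If $n_0=1$, the base locus is the zero divisor of the unique section, up to scalar, of $L\otimes f^*\mathcal O(-e_k)$.

**General fibres.** *For $p<k$, any $p+1$ points of a general fibre impose independent conditions on $H^0(L)$ if and only if $n_0\ge p+1$.*

The sections generate a subbundle of $f_*L$ of rank $n_0$, so the condition is necessary. For sufficiency, apply Lemma 3(i) to one nonzero section from each nonnegative summand.

**Very ampleness.** *$L$ is very ample exactly in the following cases:*

1. *$n_0\ge3$ and $r\ge3$;*
2. *$g=0$ and $n_0\ge2$;*
3. *$k=2$, and either $e_1\ge1$ or $\vec e\in\{(0,g),(0,g+1)\}$;*
4. *$k=3$, $e_2\ge1$, $e_3-e_2\le1$ and $g=u(\vec e)$;*
5. *$g=1$, and $\vec e=(-1,0,1)$ or $(-1,\dots,-1,0,0,0)$;*
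6. *$g=3$, and $\vec e=(-2,0,1)$ or $(-2,-1,\dots,-1,0,0,0)$.*

*Proof.* Case 1 is the Theorem, and the rest is numerical, as in [CJLLV]. The condition $n_0\ge2$ is necessary, and it suffices when $g=0$. So let $g\ge1$, and put $d=\deg L=g+k-1+\sum e_i$. Two situations remain.

*Suppose $n_0=3$ and $r=2$.* If $L$ is very ample, then $C$ is a smooth plane curve of degree $d$, and
$$\tbinom{d-1}2=g\ge u(\vec e)\ge3h^1(L)=3\tbinom{d-2}2 .$$
So $d$ is $3$ or $4$, giving the second types in cases 5 and 6. Conversely, in case 5 the bundle has degree $3$ on a curve of genus $1$, so it is very ample. In case 6 it is $\omega_C$. Here $C$ is not hyperelliptic, because $H^1(f^*T_{\mathbb P^1})=0$ makes $C$ general in moduli.

*Suppose $n_0=2$.* The map given by $|L|$ factors through a morphism $\iota$ from $C$ to the ruled surface $S=\mathbb P(\mathcal O(e_{k-1})\oplus\mathcal O(e_k))$. By the statement on general fibres, $\iota$ is birational onto its image. By adjunction, the image has arithmetic genus
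$$(k-1)(d-1)-\tbinom k2(e_{k-1}+e_k)=g+(k-2)g-\tfrac{k-1}2u',$$
where
$$u'=\sum_{i\le k-2<j}(e_j-e_i-1)\le u(\vec e)\le g.$$
So $\iota$ is an embedding exactly when $k=2$, or when $k=3$ and $u'=g$. The latter condition means that $e_3-e_2\le1$ and $g=u(\vec e)$. Assume that $\iota$ is an embedding.

If $e_{k-1}\ge1$, then $S$ embeds in $\mathbb P^r$. This gives case 4 and the first part of case 3.

If $e_{k-1}=0$, we need $e_k\ge1$ because $g\ge1$. Then $S\to\mathbb P^r$ contracts the directrix and is an embedding elsewhere. So $L$ is very ample exactly when the intersection number $d-ke_k$ of $C$ with the directrix is $0$ or $1$. For $k=2$ this number is $g+1-e_2$, which gives the rest of case 3. For $k=3$ we have $\vec e=(e_1,0,1)$ and $g=-2e_1-1$, and the number is $-e_1-1$. This gives the first types in cases 5 and 6. ∎
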